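# A short proof of the two-term asymptotics of viscous axisymmetric flows without swirl

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vila's theorem on the long-time behaviour of axisymmetric Navier–Stokes flows without swirl, for data of any sign and size. Besides the basic theory of Gallay and Šverák, the proof uses elementary bounds on the Gaussian kernel of $\mathbb R^3$ and one Grönwall lemma. It also gives the velocity expansion, removes one moment hypothesis from the two-term expansion, and identifies the nonlinear correction for all data of finite absolute impulse.

## 1. The result

Let $(r,\theta,z)$ be cylindrical coordinates on $\mathbb R^3$, and equip $\Omega=(0,\infty)\times\mathbb R$ with the measure $dr\,dz$. An axisymmetric flow without swirl, $u=u_re_r+u_ze_z$, has vorticity $\omega e_\theta$, where

$$
\partial_t\omega+\operatorname{div}_*(u\omega)=\Big(\partial_r^2+\frac1r\partial_r-\frac1{r^2}+\partial_z^2\Big)\omega,\qquad \omega|_{r=0}=0 .
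$$

Here $\operatorname{div}_*v=\partial_rv_r+\partial_zv_z$, and $u$ is obtained from $\omega e_\theta$ by the Biot–Savart law. The linear part generates the semigroup $S(t)$ given by $(S(t)f)e_\theta=e^{t\Delta}(fe_\theta)$, where $e^{t\Delta}$ is the heat semigroup of $\mathbb R^3$. A *mild solution* is a solution of

$$
\omega(t)=S(t)\omega_0-\int_0^tS(t-s)\operatorname{div}_*(u\omega)(s)\,ds. \tag{1}
$$

Apart from textbook analysis, we use only the following two facts, due to Gallay and Šverák [GS, Theorem 1.1 and Proposition 2.3].

**(A)** For every $\omega_0\in L^1(\Omega)$ there is a unique mild solution $\omega\in C([0,\infty);L^1(\Omega))\cap C((0,\infty);L^\infty(\Omega))$. It satisfies $\|\omega(t)\|_{L^1(\Omega)}\le\|\omega_0\|_{L^1(\Omega)}$, and $t\|\omega(t)\|_{L^\infty}\to0$ both as $t\to0$ and as $t\to\infty$.

**(B)** If $f\in L^1(\Omega)\cap L^\infty(\Omega)$, the Biot–Savart velocity $v$ of $fe_\theta$ satisfies $\|v\|_{L^\infty}\le C\|f\|_{L^1(\Omega)}^{1/2}\|f\|_{L^\infty}^{1/2}$.

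These facts are also the starting point of Vila's proof [V]. They involve no moments and give no power of decay beyond the scale-invariant one.

Set

$$
I(t)=\int_\Omega r^2\omega(t)\,dr\,dz,\qquad J(t)=\int_\Omega r^2z\,\omega(t)\,dr\,dz,\qquad I_0=I(0),\quad J_0=J(0),
$$

$$
G_t=\frac{r}{16\sqrt\pi}\,t^{-5/2}e^{-\frac{r^2+z^2}{4t}},\qquad
H_t=-\partial_zG_t=\frac{rz}{32\sqrt\pi}\,t^{-7/2}e^{-\frac{r^2+z^2}{4t}},
$$

and let $U_t=t^{-3/2}U_1(\cdot/\sqrt t)$ be the Biot–Savart velocity of $G_te_\theta$.

**Theorem.** *Let $(1+r^2)\omega_0\in L^1(\Omega)$, and let $\omega$ be the solution in (A). As $t\to\infty$, the following expansions of $\omega$ hold in $L^p(\Omega)$ for every $1\le p\le\infty$, and those of $u$ hold in $L^q(\mathbb R^3)$ for every $1<q\le\infty$.*

**(a)** *For every $t$, the integral $I(t)$ converges absolutely and equals $I_0$. Moreover,*

$$
\omega(t)=I_0G_t+o\big(t^{\frac1p-2}\big),\qquad u(t)=I_0U_t+o\big(t^{\frac3{2q}-\frac32}\big).
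$$

**(b)** *The integral $\Lambda=\int_0^\infty\!\int_\Omega(2u_z^2-u_r^2)\,r\,dr\,dz\,dt$ converges absolutely, and*

$$
\omega(t)=S(t)\omega_0+\Lambda H_t+o\big(t^{\frac1p-\frac52}\big).
$$

**(c)** *If also $(r^3+r^2|z|)\omega_0\in L^1(\Omega)$, then, with $J_\infty=J_0+\Lambda$,*

$$
\omega(t)=I_0G_t+J_\infty H_t+o\big(t^{\frac1p-\frac52}\big),\qquad
u(t)=I_0U_t-J_\infty\partial_zU_t+o\big(t^{\frac3{2q}-2}\big).
$$

**(d)** *If, in addition to the hypotheses of (c), $r|z|\omega_0\in L^1(\Omega)$, then $J(t)$ converges absolutely for every $t$, and $J(t)\to J_\infty$.*

### Previous results

Gallay and Šverák [GS] proved the vorticity expansion in (a) for $\omega_0\ge0$. We do not use that result. Vila [V, Theorems 1.1 and 1.2] proved (a), and proved (c) and (d) under the hypotheses of (d).

Gallay and Wayne [GW] had obtained second-order asymptotics without symmetry, in weighted $L^2$ spaces that require more localisation. Seis and Winkler [SW] later obtained higher-order expansions by an entropy method. They assume that the data lie in a Gaussian-weighted $L^2$ space, and they take the sharp decay $\|\omega(t)\|_{L^p(\Omega)}=O(t^{1/p-2})$ from [GS, V] as an input. To my knowledge, [V] contains the only previous proof of Vila's theorem at full strength.

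### What is new

The main contribution is the proof. The argument in [V] rests on:

- the Bessel-function kernel of $S(t)$ and three of its derivatives;
- three families of weighted $L^p$–$L^q$ estimates, for $S(t)$ and its two Taylor remainders;
- weighted Biot–Savart estimates;
- three weighted fixed-point arguments, followed by bootstraps that bound $r\omega$, $r^2\omega$ and $rz\omega$ in $L^1(\Omega)$ uniformly in time.

Of all this, we need only a bound on $\|r\omega\|_{L^1(\Omega)}$, which is the ordinary $L^1(\mathbb R^3)$ norm up to a constant. The reason is that the initial vorticity is the curl of an integrable field, while the nonlinearity is the curl of the divergence of a tensor that is integrable in space-time. Both terms of the expansion then follow from Taylor's formula for the Gaussian and dominated convergence. Higher moments of the solution appear only in Section 5, on bounded time intervals, to give a meaning to $I(t)$ and $J(t)$.

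Part (b), and the validity of (c) without the hypothesis on $r|z|\omega_0$, go beyond [V].

Several ingredients are classical. Writing the vorticity as the curl of an impulse density goes back to the equivalence of vortex rings with dipole sheets; see also [K, O]. The moment expansion of the heat flow is in [DZ]. The coefficient $\iint u\otimes u$ appears in the work of Carpio [C] and of Fujigaki and Miyakawa [FM]. The latter assume an integrable initial velocity, which forces $I_0=0$. As in [V], we split Duhamel's integral at $t/2$ and use the smallness of $\sqrt t\,\|u(t)\|_{L^\infty}$ to absorb the nonlinearity.

## 2. Tools

From now on we work on $\mathbb R^3$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^3)$. Constants may depend on the solution, but not on $t$. Put

$$
W=\omega e_\theta,\qquad F=u\times W,\qquad \varepsilon(t)=\sqrt t\,\|u(t)\|_\infty .
$$

Then $\|W/r\|_1=2\pi\|\omega\|_{L^1(\Omega)}$ and $|F(s)|\le s^{-1/2}\varepsilon(s)|W(s)|$. By (A) and (B), **$\varepsilon$ is bounded and tends to zero as $t\to0$ and as $t\to\infty$.**

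### The heat kernel

The kernel $\Gamma_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$ satisfies

$$
|\nabla^j\Gamma_t|\le C_j\,t^{-j/2}\,\Gamma_{2t},\qquad e^{t\Delta}(1/r)\le C\min\big(1/r,\;t^{-1/2}\big). \tag{2}
$$

The first bound is standard. For the second, integrate out the vertical variable. This leaves $\int_{\mathbb R^2}\gamma(x'-y')|y'|^{-1}dy'$, where $|x'|=r$ and $\gamma$ is a probability density with $\gamma(\xi)\le C/(t+|\xi|^2)$. Let $\ell=\frac12\max(r,\sqrt t)$. The region $|y'|\ge\ell$ contributes at most $1/\ell$. On $|y'|<\ell$ we have $t+|x'-y'|^2\ge\ell^2$, so this region contributes at most $C\ell^{-2}\cdot2\pi\ell$. This proves (2).

By (2) and Fubini's theorem, every weight $w\ge0$ with $e^{2\tau\Delta}w\le Kw$ satisfies

$$
\|w\operatorname{curl}e^{\tau\Delta}f\|_1\le\big\|w\,(|\nabla\Gamma_\tau|*|f|)\big\|_1\le CK\tau^{-1/2}\|wf\|_1 . \tag{3}
$$

In particular, this holds for $w=1/r$ with $K$ independent of $\tau$. We also have $\|\operatorname{curl}e^{\tau\Delta}f\|_\infty\le C\tau^{-1/2}\|f\|_\infty$.

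For $v=v_re_r+v_ze_z$ with $v_r,v_z\in C_c^\infty(\Omega)$, one has $\operatorname{curl}(v\times e_\theta)=-(\operatorname{div}_*v)e_\theta$. Hence

$$
-(S(\tau)\operatorname{div}_*v)\,e_\theta=\operatorname{curl}e^{\tau\Delta}(v\times e_\theta).
$$

By (3) with $w=1/r$, this extends by density to $v_r,v_z\in L^1(\Omega)$. So (1) is the usual vorticity equation in $\mathbb R^3$:

$$
W(t)=e^{t\Delta}W_0+\int_0^t\operatorname{curl}e^{(t-s)\Delta}F(s)\,ds. \tag{4}
$$

### A Grönwall lemma

**Lemma 1.** *Let $0\le k\in L^1(0,1)$, $A\ge0$ and $0<T\le\infty$. Let $g\ge0$ be measurable and bounded on $(0,t]$ for each $t<T$. If*

$$
g(t)\le A+\int_0^1k(\sigma)\,\varepsilon(\sigma t)\,g(\sigma t)\,d\sigma\qquad(0<t<T),
$$

*then $g\le CA$ on $(0,T)$, where $C$ depends only on $k$ and $\varepsilon$.*

*Proof.* Choose $0<a<b$ such that $\varepsilon(s)\int_0^1k\le\frac14$ for $s\notin(a,b)$. Choose $\lambda\in(0,1)$ such that $(\sup\varepsilon)\int_\lambda^1k\le\frac14$. Put $g^*(t)=\sup_{(0,t]}g$ and $L=(\sup\varepsilon)\int_0^1k$.

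For $t\le a$ we have $g^*(t)\le A+\frac14g^*(t)$, so $g^*(t)\le2A$.

For general $t$, the regions $\sigma\ge\lambda$ and $\sigma t\ge b$ each contribute at most $\frac14g^*(t)$ to the integral. The rest contributes at most $Lg^*(\min(\lambda t,b))$. These bounds are nondecreasing in $t$, so

$$
g^*(t)\le2A+2L\,g^*\big(\min(\lambda t,b)\big).
$$

Fix $n$ with $\lambda^nb\le a$. After $n+1$ applications of this inequality, the argument of $g^*$ lies in $(0,a]$, whatever $t$ was. ∎

The next lemma says that the solution inherits the weighted $L^1$ bounds of the heat flow.

**Lemma 2.** *Let $0\le\delta<\frac12$ and $0<T\le\infty$. Let $w\ge0$ satisfy $e^{\tau\Delta}w\le Kw$ for $0<\tau<2T$. If $t^\delta\|we^{t\Delta}W_0\|_1$ is bounded on $(0,T)$, then so is $t^\delta\|wW(t)\|_1$.*

*Proof.* Let $w_n=\min(w,n/r)$. By (2), for $\tau<2T$,

$$
e^{\tau\Delta}w_n\le\min\big(e^{\tau\Delta}w,\;n\,e^{\tau\Delta}(1/r)\big)\le Cw_n,
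$$

with $C$ independent of $n$. The function $g_n(t)=t^\delta\|w_nW(t)\|_1$ is at most $2\pi n\,t^\delta\|\omega_0\|_{L^1(\Omega)}$, by (A). From (3), (4) and the substitution $s=\sigma t$,

$$
g_n(t)\le A+C\int_0^1(1-\sigma)^{-1/2}\sigma^{-1/2-\delta}\,\varepsilon(\sigma t)\,g_n(\sigma t)\,d\sigma,
$$

with $A$ and $C$ independent of $n$. Apply Lemma 1, and let $n\to\infty$ by monotone convergence. ∎

## 3. Two integrable sources

**The initial data.** Define

$$
h(r,z)=\int_r^\infty\omega_0(\rho,z)\,d\rho .
$$

Since $\int_0^\rho2\pi r\,dr=\pi\rho^2$, Fubini's theorem gives

$$
\|h\|_1\le\pi\|r^2\omega_0\|_{L^1(\Omega)},\qquad \int_{\mathbb R^3}h\,dx=\pi I_0. \tag{5}
$$

Under the hypotheses of (c), it also gives

$$
\big\||x|h\big\|_1\le\pi\big\|(r^3+r^2|z|)\omega_0\big\|_{L^1(\Omega)},\qquad \int_{\mathbb R^3}x\,h\,dx=\pi J_0\,e_z. \tag{6}
$$

For almost every $z$, the function $h(\cdot,z)$ is bounded and absolutely continuous on $[0,\infty)$. Hence, in distributions on $\mathbb R^3$,

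$$
\operatorname{curl}(he_z)=-\partial_rh\;e_\theta=W_0 .
$$

**The nonlinearity.** We have $W_0\in L^1(\mathbb R^3)$, because $r\le1+r^2$. Therefore

$$
\|e^{t\Delta}W_0\|_1\le\min\big(\|W_0\|_1,\;Ct^{-1/2}\|h\|_1\big).
$$

Apply Lemma 2 with $w=1$ and $T=\infty$, for $\delta=0$ and for $\delta=9/20$. (Any exponent in $(\frac25,\frac12)$ could replace $9/20$.) This gives

$$
\|W(t)\|_1\le C(1+t)^{-9/20}. \tag{7}
$$

So for $t>0$ the divergence-free field $W(t)$ lies in $L^1\cap L^\infty$, and its Biot–Savart velocity $u(t)$ lies in $H^1$. The Hardy–Littlewood–Sobolev inequality, (7) and (A) give

$$
\|u(t)\|_2^2\le C\|W(t)\|_{6/5}^2\le C\|W(t)\|_1^{5/3}\|W(t)\|_\infty^{1/3}\le C(1+t)^{-3/4}\,t^{-1/3}.
$$

The right side is integrable on $(0,\infty)$. Thus $\Lambda$ converges absolutely. The identity $u\times\operatorname{curl}u=\frac12\nabla|u|^2-(u\cdot\nabla)u$ now yields

$$
F=-\operatorname{div}Q,\qquad Q=u\otimes u-\tfrac12|u|^2\,\mathrm{Id}\in L^1\big((0,\infty)\times\mathbb R^3\big). \tag{8}
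$$

The average of $u\otimes u$ over $\theta$ is $\operatorname{diag}(\frac12u_r^2,\frac12u_r^2,u_z^2)$. Hence, for some $c\in\mathbb R$,

$$
\int_0^\infty\!\!\int_{\mathbb R^3}Q\,dx\,dt=c\,\mathrm{Id}+\pi\Lambda\,e_z\otimes e_z. \tag{9}
$$

## 4. The expansions

By (4) and (8), $W(t)=\operatorname{curl}m(t)$, where $m=m_1+m_2+m_3$ and

$$
\begin{aligned}
m_1(t)&=\int_{\mathbb R^3}h(y)\,\Gamma_t(\cdot-y)\,e_z\,dy,\\
m_2(t)&=-\int_0^{t/2}\!\!\int_{\mathbb R^3}Q(s,y)\,\nabla\Gamma_{t-s}(\cdot-y)\,dy\,ds,\\
m_3(t)&=\int_{t/2}^te^{(t-s)\Delta}F(s)\,ds .
\end{aligned}
$$

To treat all $p$ and $q$ at once, we use the norms

$$
N_t(f)=\|f/r\|_1+t\|f\|_\infty,\qquad [v]_t=t\,N_t(\operatorname{curl}v)+\|v\|_1+t^{3/2}\|v\|_\infty .
$$

The last two terms of $[v]_t$ serve only for the velocity. In Steps 1 and 2, the symbol $o(\cdot)$ refers to the norm $[\cdot]_t$.

### Step 1. The terms $m_1$ and $m_2$

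Let $e$ be a constant unit vector and $\alpha$ a multi-index. By (2), $\|\Gamma_{2\tau}(\cdot-y)/r\|_1\le C\tau^{-1/2}$ for all $y\in\mathbb R^3$. Together with the first bound in (2), this gives

$$
\big[\partial^\alpha\Gamma_\tau(\cdot-y)\,e\big]_t\le C_\alpha\,t^{-|\alpha|/2}\qquad(t/2\le\tau\le t,\ y\in\mathbb R^3). \tag{10}
$$

By Minkowski's inequality, (5) and (8), it follows that

$$
[m_1]_t\le C,\qquad [m_2]_t\le Ct^{-1/2}. \tag{11}
$$

Since $\partial_\tau\Gamma_\tau=\Delta\Gamma_\tau$, Taylor's formula and (10) also give, for $0\le s\le t/2$,

$$
\big[(\partial^\alpha\Gamma_{t-s}(\cdot-y)-\partial^\alpha\Gamma_t)\,e\big]_t\le C_\alpha\,t^{-|\alpha|/2}\min\Big(1,\frac{|y|}{\sqrt t}+\frac st\Big), \tag{12}
$$

$$
\big[(\Gamma_t(\cdot-y)-\Gamma_t+y\cdot\nabla\Gamma_t)\,e\big]_t\le C\,t^{-1/2}\,|y|\min\Big(1,\frac{|y|}{\sqrt t}\Big). \tag{13}
$$

Both minima are bounded by $1$ and tend to zero as $t\to\infty$, for fixed $(s,y)$. We can therefore apply dominated convergence three times.

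First, (12) with $\alpha=0$ and $s=0$, together with (5), gives

$$
m_1=\pi I_0\Gamma_t\,e_z+o(1). \tag{14}
$$

Second, under the hypotheses of (c), (13) together with (5) and (6) gives

$$
m_1=\pi\,(I_0\Gamma_t-J_0\,\partial_z\Gamma_t)\,e_z+o(t^{-1/2}). \tag{15}
$$

Third, (12) with $|\alpha|=1$ and (8) allow us to replace $\nabla\Gamma_{t-s}(\cdot-y)$ by $\nabla\Gamma_t$ in $m_2$, with error $o(t^{-1/2})$. Since $\int_{t/2}^\infty\|Q(s)\|_1\,ds\to0$, (9) and (10) then give

$$
m_2=-c\,\nabla\Gamma_t-\pi\Lambda\,\partial_z\Gamma_t\,e_z+o(t^{-1/2}). \tag{16}
$$

### Step 2. The term $m_3$ is negligible

Let $g(t)=t\,N_t(W(t))$. By (A), $g(t)\le Ct$. We use (3) with $w=1/r$, its $L^\infty$ counterpart, and $N_t\le2N_s$ for $t/2\le s\le t$. They give

$$
t\,N_t(\operatorname{curl}m_3(t))\le C\int_{1/2}^1(1-\sigma)^{-1/2}\,\varepsilon(\sigma t)\,g(\sigma t)\,d\sigma. \tag{17}
$$

For $t\ge1$, (11) shows that $g(t)$ is at most a constant plus the right side of (17). The same is true for $t\le1$, since $g(t)\le Ct$. By Lemma 1, $g$ is bounded.

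Consequently $\|W(t)\|_\infty\le Ct^{-2}$, and (B) gives $\varepsilon(t)\le CN_t(W(t))\le C/t$. So the right side of (17) is $O(1/t)$. Moreover, by (7), for $s\ge1$,

$$
\|F(s)\|_1+s^{3/2}\|F(s)\|_\infty\le Cs^{-3/2}\big(s^{-9/20}+s^{-1/2}\big).
$$

Integrating over $[t/2,t]$ gives $\|m_3\|_1+t^{3/2}\|m_3\|_\infty\le Ct^{-19/20}$ for $t\ge2$. Hence

$$
m_3=o(t^{-1/2}). \tag{18}
$$

### Step 3. Vorticity and velocity

Direct computation gives

$$
\operatorname{curl}(\pi\Gamma_te_z)=G_te_\theta,\qquad \operatorname{curl}(-\pi\,\partial_z\Gamma_t\,e_z)=H_te_\theta,\qquad \operatorname{curl}\nabla\Gamma_t=0 .
$$

Also $\operatorname{curl}m_1=(S(t)\omega_0)e_\theta$. If a remainder $R$ has $\operatorname{curl}R=f(r,z)\,e_\theta$, interpolation between $L^1(\Omega)$ and $L^\infty(\Omega)$ gives

$$
\|f\|_{L^p(\Omega)}\le t^{\frac1p-2}\,[R]_t\qquad(1\le p\le\infty).
$$

Now take the curl of $m=m_1+m_2+m_3$. Equations (16) and (18) give (b). Adding (14) gives the vorticity expansion in (a). Adding (15) instead gives the one in (c).

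For the velocity, let $\mathbb P$ be the Leray projection. The field $u-\mathbb Pm$ lies in $L^2$ and has zero curl and divergence, so $u=\mathbb Pm$. Likewise $U_t=\mathbb P(\pi\Gamma_te_z)$, and $\mathbb P\nabla\Gamma_t=0$. The same remainders $R$ satisfy

$$
\|\mathbb PR\|_q\le C_q\,t^{\frac3{2q}-\frac32}\,[R]_t\qquad(1<q\le\infty).
$$

For $q<\infty$ this follows from interpolation and the boundedness of $\mathbb P$ on $L^q$. For $q=\infty$ it follows from (B), since $\mathbb PR$ is the Biot–Savart velocity of $\operatorname{curl}R$. Applying $\mathbb P$ in place of the curl therefore gives the velocity expansions in (a) and (c).

## 5. The moments $I(t)$ and $J(t)$

It remains to prove the assertion about $I(t)$ in (a), and part (d). In the two cases we use the following weight $w$ and test field $\phi$.

| Case | $w$ | $\phi$ | $\operatorname{curl}\phi$ | $\int_{\mathbb R^3} W\cdot\phi\,dx$ |
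|---|---|---|---|---|
| (a) | $1+r$ | $(-x_2,x_1,0)$ | $(0,0,2)$ | $2\pi I$ |
| (d) | $(1+r)(1+\lvert z\rvert)$ | $z\,(-x_2,x_1,0)$ | $(-x_1,-x_2,2z)$ | $2\pi J$ |

In each case the hypotheses give $wW_0\in L^1(\mathbb R^3)$, and $w(x+y)\le w(x)w(y)$. Fix $T<\infty$. For $\tau<2T$ we have $e^{\tau\Delta}w\le\|w\Gamma_\tau\|_1\,w\le K_Tw$, and hence $\|we^{\tau\Delta}W_0\|_1\le K_T\|wW_0\|_1$. By Lemma 2 with $\delta=0$, $\|wW(t)\|_1$ is bounded on $(0,T)$. Since $|\phi|\le w$, the moment in question converges absolutely.

Pair (4) with $\phi$. Fubini's theorem applies by (3). The components of $\phi$ and $\operatorname{curl}\phi$ are harmonic polynomials, so $e^{\tau\Delta}$ fixes them. Thus

$$
\int_{\mathbb R^3}(W(t)-W_0)\cdot\phi\,dx
=\int_0^t\!\!\int_{\mathbb R^3}F\cdot\operatorname{curl}\phi\,dx\,ds
=\int_0^t\!\!\int_{\mathbb R^3}Q:\nabla\operatorname{curl}\phi\,dx\,ds .
$$

The last equality is (8) and an integration by parts. To justify it, insert a cutoff $\chi(x/n)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. Since $\operatorname{curl}\phi$ is affine, the term containing the gradient of the cutoff is at most $C\int_0^t\int_{|x|\ge n}|Q|$, which tends to zero.

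In case (a), $\nabla\operatorname{curl}\phi=0$, so $I(t)=I_0$. In case (d), $Q:\operatorname{diag}(-1,-1,2)=2u_z^2-u_r^2$, so

$$
J(t)=J_0+\int_0^t\!\!\int_\Omega(2u_z^2-u_r^2)\,r\,dr\,dz\,ds\;\longrightarrow\;J_0+\Lambda=J_\infty .
$$

This completes the proof of the Theorem. ∎
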